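\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pF}{{\rm F}}
\newcommand{\pU}{{\rm U}}
\newcommand{\pN}{{\rm N}}
\newcommand{\Ann}{\mathbf{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Holonomic Rank of Feynman Integrals:
Complete Annihilators and Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

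\begin{abstract}
Chestnov, Flieger, Mastrolia, Matsubara-Heo, Takayama and Torres Bobadilla conjectured that, under unspecified genericity conditions, the Griffiths-Dwork annihilators of a Feynman-like integral define a $\cD$-module whose holonomic rank is an Euler characteristic. We prove this for every Feynman graph with independent internal masses, at any loop order, with unit propagator powers and any dimension $d\in\CC\setminus\QQ$. The $\cD$-module is isomorphic to the relative twisted cohomology group, and the operators generate the whole annihilating ideal of the integral. The isomorphism and the rank formula extend to massless lines joining external vertices with generic momenta, and to polynomials with generic coefficients. For arbitrary graphs and kinematics we show that the reduction is complete: it finds every differential equation that holds in cohomology. The rank formula itself can fail there. The equal-mass three-loop banana has rank at most $4$ and Euler characteristic $15$.
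\end{abstract}

\maketitle

\section{Introduction}

The integrals attached to a Feynman graph span a finite-dimensional vector space once integration-by-parts (IBP) identities~\cite{CT} are imposed. This space is modeled by a twisted de Rham cohomology group~\cite{MM}. For generic complex propagator powers its dimension is an Euler characteristic~\cite{LP,BBKP,AFST,MH}. A single integral determines a second space, spanned by its derivatives in the masses and kinematic invariants. Its dimension is the holonomic rank, which counts the solutions of the differential equations of that integral. Gelfand, Kapranov and Zelevinsky (GKZ) identified the two spaces for Euler integrals with independent coefficients and non-resonant exponents~\cite{GKZ}. Feynman integrals with integer powers usually meet neither hypothesis.

Griffiths-Dwork (GD) reduction~\cite{Griffiths} produces differential equations directly from the parametric representation~\cite{MWZ,LV,dlCV}. Chestnov {\it et al.}~\cite{source} added a boundary condition that removes surface terms, and obtained annihilators made of two homogeneous operators of adjacent orders. On the basis of examples and toy models, they conjectured that these operators generate an ideal whose rank is the Euler characteristic. They left the sufficient conditions open.

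Later work concentrated on banana graphs with independent masses. Flieger gave explicit annihilators at all loop orders and conjectured their rank~\cite{Flieger}. Brunello, Flieger, Goto, Matsubara-Heo and Takayama proved that it is $2^n-1$ for $n$ edges, using Lauricella's $F_C$ system~\cite{banana}. That system of annihilators is an instance of the matroid hypergeometric systems of~\cite{MHT}. We know of no corresponding theorem for general graphs.

\section{Methodology}

This {\it Letter} contains three theorems. Theorem~\ref{thm:complete} says that for every graph and every kinematics, the GD operators generate all differential relations satisfied by the cohomology class of the integrand. Theorem~\ref{thm:graphs} proves the conjecture of~\cite{source} for graphs of arbitrary topology, under explicit conditions on the masses and on $d$. Theorem~\ref{thm:generic} proves it in its other natural reading, for polynomials with generic coefficients. Two examples show that the conditions on the masses cannot be dropped.

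The main observation is that all singularities of the first Symanzik polynomial, including its non-transverse intersections with the coordinate faces, lie on the zero set of the second one. This is close to Patterson's description of the singularities of graph hypersurfaces by corank~\cite{Patterson}. GD reduction allows poles of any order along the second polynomial, so it only ever meets a normal crossing divisor. There, poles can be removed as in Deligne's logarithmic comparison theorem~\cite{Deligne}.

To show that derivatives span the cohomology, we read the Schwinger representation as a Fourier-Laplace transform, as is done for GKZ systems in~\cite{GKZ,SW}. One step removes dimension shifts. For generic propagator powers, such a step was carried out with Bernstein-Sato operators in~\cite{BBKP}. For generic polynomials we use instead the large-$d$ limit, whose link with critical points and syzygies is known~\cite{LP,largeD,MH,magic}.

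\section{Setup}

Let $G$ be a connected graph with $n\ge2$ edges and $\ell\ge1$ loops. Euclidean momenta $p_v$ enter at the vertices $v$ of a set $\cE$ and leave at a root vertex outside $\cE$. The root and the elements of $\cE$ are the {\it external} vertices. Let $b_i$ be the incidence vector of edge $i$ with the root entry deleted. Put $L=\sum_i\alpha_i^{-1}b_ib_i^T$, and let $M$ be the $\cE\times\cE$ block of $L^{-1}$. The Symanzik polynomials are~\cite{BW}
\begin{equation}\label{eq:UF}
\begin{gathered}
\pU=\alpha_1\cdots\alpha_n\det L\,,\qquad \pF=\pU\,W\,,\\
W=\sum_i m_i^2\alpha_i+\sum_{v,v'\in\cE}p_v\!\cdot\! p_{v'}\,M_{vv'}\,.
\end{gathered}
\end{equation}
They have degrees $\ell$ and $\ell+1$. Setting $\alpha_i=0$ for $i\in S$ gives zero for both if $S$ contains a cycle, and the polynomials of the contracted graph $G/S$ otherwise.

A {\it kinematics} expresses the $m_i^2$ and $p_v\cdot p_{v'}$ as linear forms in independent variables $s=(s_1,\dots,s_m)$, with $\pF\ne0$. Thus $\pF=\sum_as_a\pF_a$ and $W=\sum_as_aw_a$, where $w_a=\pF_a/\pU$. We call the kinematics {\it free} in either of two cases:
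\begin{itemize}
\item[(F1)] The $n$ squared masses are among the variables $s_a$, and the scalar products are arbitrary linear forms in the remaining variables.
\item[(F2)] Every massless edge has both ends at external vertices. The variables are the squared masses of the other edges and all the scalar products $p_v\cdot p_{v'}$.
\end{itemize}
Case (F1) allows light-like or vanishing external momenta.

The integral considered in~\cite{source} is
\begin{equation}\label{eq:pi}
\begin{gathered}
\pi(s)=\int_\Gamma u\,\mu\,,\qquad u=\pU^\kappa\,\pF^{-\eta}\,,\\
\kappa=n-(\ell+1)d/2\,,\qquad \eta=n-\ell d/2\,.
\end{gathered}
\end{equation}
Here $\Gamma$ is the standard simplex in $\PP^{n-1}$ and $\mu$ is the projective volume form. The exponents obey
\begin{equation}\label{eq:hom}
n+\ell\kappa=(\ell+1)\eta\,,
\end{equation}
and $d$ parametrizes all solutions of this constraint. The definitions that follow apply to any forms $\pU$ and $\pF=\sum_as_a\pF_a$ of degrees $\ell$ and $\ell+1$.

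Write $K=\CC(s)$, $\partial_i=\partial/\partial\alpha_i$ and $\theta_i=\alpha_i\partial_i$. Let $\cP$ be the degree-zero part of $K[\alpha,1/(\pU\pF)]$. The operators
\begin{equation}
\delta_i=\theta_i+1+\theta_i\log u
\end{equation}
on $\cP$ commute, and $\sum_i\delta_i=0$ by~\eqref{eq:hom}. Define
\begin{equation}
H=\cP\Big/\sum_i\delta_i\cP\,.
\end{equation}

This is the relative twisted cohomology group of~\cite{source}. To see it, let $X=\PP^{n-1}\setminus\{\pU\pF=0\}$ and $B=\{\alpha_1\cdots\alpha_n=0\}$. Multiply elements of $\cP$ by $\alpha_1\cdots\alpha_nu$ and by wedge products of the forms ${\rm d}\log(\alpha_i/\alpha_n)$. This identifies the Koszul complex of $\delta_1,\dots,\delta_{n-1}$ with the complex of twisted forms on $X$ that restrict to zero on $B$. By the comparison theorem~\cite{Deligne}, its cohomology groups $H^k_{\rm dR}$ are those of the pair $(X,X\cap B)$ with values in a rank-one local system, for generic $s$. They are finite-dimensional, $H=H^{n-1}_{\rm dR}$, and
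\begin{equation}\label{eq:euler}
\sum_k(-1)^k\dim H^k_{\rm dR}=\chi(X\setminus B)=-\chi(V)\,,
\end{equation}
where $V=\{\pU\pF=0\}\setminus B$.

We sometimes check a statement of linear algebra over $K$ at a {\it very general} complex value of $s$, or of part of $s$. By this we mean a value algebraically independent over the field $k_0$ generated by $d$ and the coefficients involved. This is legitimate, because both versions of the statement arise from one over $k_0(s)$ by field extension.

\section{Griffiths-Dwork reduction and Annihilators}

The rational Weyl algebra $R_m=K\langle\partial_{s_1},\dots,\partial_{s_m}\rangle$ acts on $\cP$ by $P\bullet g=u^{-1}P(ug)$. This action commutes with the $\delta_i$, so $H$ is an $R_m$-module. The integrand of~\eqref{eq:pi} is the class $[1]$.

For ${\bf D}_p=\sum_{|I|=p}c_I\partial_s^I$ with $c_I\in K$, write ${\bf D}_p\bullet1=\pN_p/\pF^p$. Put $\nabla_i=\partial_i+\kappa\,\partial_i\log\pU$. For $q_i\in\cP$ and $\lambda_i=-\alpha_i\pF^{p-1}q_i$, the Leibniz rule gives the twisted GD formula~\cite{dlCV,source}
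\begin{equation}\label{eq:GD}
\sum_i\delta_iq_i=(\eta+p-1)\frac{\sum_i\lambda_i\partial_i\pF}{\pF^p}-\frac{\sum_i\nabla_i\lambda_i}{\pF^{p-1}}\,.
\end{equation}
We call ${\bf D}_p+{\bf D}_{p-1}$ a {\it GD operator} of level $p$ if there are polynomials $\lambda_i\in K[\alpha]$, homogeneous of degree $(p-1)(\ell+1)+1$, such that
\begin{itemize}
\item[A)] $\lambda_i$ is divisible by $\alpha_i$;
\item[B)] $\pN_p=(\eta+p-1)\sum_i\lambda_i\partial_i\pF$;
\item[C)] $\pN_{p-1}=-\sum_i\nabla_i\lambda_i$.
\end{itemize}
These are the three conditions of~\cite{source}, with the constants of~\eqref{eq:GD} written out. The choice $p=1$, $\lambda_i=-\alpha_i/(\ell+1)$ gives the Euler operator $\Ann_E=\sum_as_a\partial_{s_a}+\eta$.

Let $\cI_p$ be the left ideal generated by the GD operators of level at most $p$. Since $R_m$ is Noetherian, $\cI_p$ equals a fixed ideal $\cI$ for large $p$. Its holonomic rank is $r=\dim_KR_m/\cI$. The conjecture of~\cite{source} is that
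\begin{equation}\label{eq:conj}
r=|\chi(V)|
\end{equation}
under genericity conditions on $\pU,\pF,\kappa,\eta$.

\begin{lemma}\label{lem:key}
For any graph and kinematics there are $h_i\in K[\alpha,1/\pF]$, homogeneous of degree $-\ell$, with
\begin{equation}\label{eq:unit}
\sum_ih_i\,\theta_i\pU=1\,.
\end{equation}
\end{lemma}

\begin{proof}
By the Nullstellensatz it suffices to show that $\pF$ vanishes at every common zero $\alpha$ of the $\theta_i\pU$. At such a point $\ell\,\pU=\sum_i\theta_i\pU=0$. Let $S=\{i:\alpha_i=0\}$. If $S$ contains a cycle, then $\pF=0$. Otherwise we pass to $G/S$, and so may assume that no $\alpha_i$ vanishes.

Now $\det L=0$, so the symmetric matrix ${\rm adj}\,L$ has rank at most one and equals $yy^T$ for some vector $y$. Differentiating~\eqref{eq:UF} gives
\[
0=\theta_i\pU=-\alpha_1\cdots\alpha_n\,\alpha_i^{-1}(b_i\cdot y)^2\,.
\]
The $b_i$ span, because the graph is connected. Hence $y=0$ and ${\rm adj}\,L=0$. By~\eqref{eq:UF}, $\pF$ is a combination of $\pU$ and the entries of ${\rm adj}\,L$, so it vanishes.
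\end{proof}

\begin{theorem}\label{thm:complete}
Let $\pU,\pF$ belong to any graph and kinematics, or more generally satisfy~\eqref{eq:unit}. If $\kappa,\eta\notin\ZZ$, then
\[
\cI=\{P\in R_m:\ P\bullet[1]=0\ \text{in}\ H\}\,.
\]
In particular $R_m/\cI$ embeds in $H$, and $r$ is finite.
\end{theorem}

\begin{proof}
GD operators kill $[1]$ by~\eqref{eq:GD}. Conversely, suppose that $P\bullet1=\sum_i\delta_iq_i$ with $q_i\in\cP$. Two changes of the $q_i$ leave this sum unchanged. One adds the same element of $\cP$ to every $q_i$. The other adds $\sum_j\delta_jt_{ij}$ to $q_i$, with $t_{ij}=-t_{ji}\in\cP$.

{\it Step 1: removing the poles along $\pU$.} Write $q_i=a_i/\pU^k$ with $a_i\in K[\alpha,1/\pF]$, and suppose $k\ge1$. Modulo $\pU^{-k}K[\alpha,1/\pF]$ we have
\begin{equation}\label{eq:lead}
\delta_i\frac{a}{\pU^k}\equiv(\kappa-k)\,\frac{a\,\theta_i\pU}{\pU^{k+1}}\,.
\end{equation}
Since $P\bullet1\in K[\alpha,1/\pF]$ and $\kappa\ne k$, it follows that $\sum_ia_i\theta_i\pU=c\,\pU$ with $c\in K[\alpha,1/\pF]$. Replacing every $a_i$ by $a_i-c/\ell$, we obtain $\sum_ia_i\theta_i\pU=0$. Put
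\[
t_{ij}=(a_ih_j-a_jh_i)/\pU^{k-1}\in\cP\,.
\]
By~\eqref{eq:unit}, and~\eqref{eq:lead} with $k-1$ in place of $k$,
\[
q_i-\frac{1}{\kappa-k+1}\sum_j\delta_jt_{ij}\ \in\ \pU^{1-k}K[\alpha,1/\pF]\,.
\]
By induction we may take all $q_i$ in $K[\alpha,1/\pF]$. As $\kappa\neq0$, eq.~\eqref{eq:lead} with $k=0$ then shows that $\sum_iq_i\theta_i\pU/\pU$ also lies in $K[\alpha,1/\pF]$.

{\it Step 2: the three conditions.} For large $p\ge{\rm ord}\,P$, the $\lambda_i=-\alpha_i\pF^{p-1}q_i$ are polynomials satisfying (A), and $N=\sum_i\nabla_i\lambda_i$ is a polynomial of degree $(p-1)(\ell+1)$. By~\eqref{eq:hom},
\[
\sum_i\nabla_i(\alpha_iN)=(\ell+1)(\eta+p-1)\,N\,.
\]
Subtract $\alpha_iN/[(\ell+1)(\eta+p-1)]$ from each $\lambda_i$. This shifts all $q_i$ by a common element, preserves (A), and makes $\sum_i\nabla_i\lambda_i=0$.

Next, the identity
\[
\partial_s^I\Ann_E=\sum_as_a\partial_{s_a}\partial_s^I+(\eta+|I|)\,\partial_s^I
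\]
raises the order of any monomial modulo $R_m\Ann_E$. Hence $P\equiv{\bf D}_p$ modulo $R_m\Ann_E$ for some homogeneous ${\bf D}_p$. Since $\Ann_E\bullet1=0$, we have ${\bf D}_p\bullet1=P\bullet1$. By~\eqref{eq:GD}, conditions (B) and (C) hold with ${\bf D}_{p-1}=0$. So ${\bf D}_p$ is a GD operator, and $P\in\cI$.
\end{proof}

\section{$\cD$-modules}

Theorem~\ref{thm:complete} reduces~\eqref{eq:conj} to two properties: $[1]$ should generate $H$, and the lower cohomology groups in~\eqref{eq:euler} should vanish.

\begin{theorem}\label{thm:graphs}
Let $G$ have free kinematics, and let $d\in\CC\setminus\QQ$. Then $P\mapsto P\bullet[1]$ induces an isomorphism of $R_m$-modules $R_m/\cI\cong H$, and
\[
r=\dim H=|\chi(V)|\,.
\]
In case {\rm (F1)}, moreover, $\cI=\{P\in R_m:P\pi=0\}$, and the integrals over $\Gamma$ of a basis of $H$ are linearly independent over $\CC(s)$.
\end{theorem}

The last statement concerns the physical contour alone. For independent masses, it excludes any linear relation among the master integrals beyond those that hold in cohomology.

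The proof uses the Schwinger representation. Put
\begin{equation}
\begin{gathered}
\cS=K[\alpha,1/\pU]\,,\qquad \phi=\pU^{-d/2}e^{-W}\,,\\
\Delta_i=\theta_i+1+\theta_i\log\phi\,.
\end{gathered}
\end{equation}
Let $R_m$ act on $\cS$ by $P\bullet q=\phi^{-1}P(\phi q)$. Then $\partial_s^I\bullet1=(-w)^I$, so $R_m\bullet1$ is the ring $K[w]=K[w_1,\dots,w_m]$. The next five lemmas assume $d\notin\QQ$ and are proved in the {\it Supplemental Material}.

\begin{lemma}\label{lem:schwinger}
The Koszul complex of $\Delta_1,\dots,\Delta_n$ on $\cS$ has cohomology $H^{k-1}_{\rm dR}$ in degree $k$. In top degree this is an isomorphism of $R_m$-modules $\cS/\sum_i\Delta_i\cS\cong H$ that sends $[1]$ to $[1]$.
\end{lemma}

\begin{lemma}\label{lem:dots}
For any kinematics, $\cS=K[\alpha]+\sum_i\Delta_i\cS$.
\end{lemma}

\begin{lemma}\label{lem:massless}
For free kinematics, $K[\alpha]\subset K[w]+\sum_i\Delta_i\cS$.
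\end{lemma}

\begin{lemma}\label{lem:vanish}
For free kinematics, the Koszul complex of $\Delta_1,\dots,\Delta_n$ on $\cS$ is exact below degree $n$.
\end{lemma}

\begin{lemma}\label{lem:period}
In case {\rm (F1)}, let $\langle q\rangle=\int_{\RR_+^n}q\,\phi\,{\rm d}^n\alpha$ for $q\in\cS$, defined by continuation in $d$. Then $\langle q\rangle$ vanishes identically in $s$ if and only if $q\in\sum_i\Delta_i\cS$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Since $d\notin\QQ$, Theorem~\ref{thm:complete} applies, and $R_m/\cI\to H$ is injective. By Lemmas~\ref{lem:schwinger}--\ref{lem:massless} it is surjective. By Lemmas~\ref{lem:schwinger} and~\ref{lem:vanish}, only the top group contributes to~\eqref{eq:euler}, so $\dim H=|\chi(V)|$. In case (F1), Lemma~\ref{lem:period} says that integration is injective on $H$. As $\langle P\bullet1\rangle=\Gamma(\eta)P\pi$, the remaining claims follow.
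\end{proof}

For arbitrary kinematics, critical points bound $r$ from below. Put $f=\pF^\ell/\pU^{\ell+1}$. Call a point of $X$ {\it critical} if all $\theta_i\log f$ vanish there. Such points may lie on $B$.

\begin{proposition}\label{prop:lower}
Suppose that for generic $s$, the function $\pF_a/\pF$ takes $N$ distinct values at isolated critical points. Then for all $d$ outside a countable set, the classes $\partial_{s_a}^k\bullet[1]$ with $0\le k<N$ are linearly independent. In particular $r\ge N$.
\end{proposition}

For generic polynomials this bound reaches $\dim H$.

\begin{theorem}\label{thm:generic}
Fix $n\ge2$, $\ell\ge1$ and $m\ge2$. Let $\pU$ be a generic form of degree $\ell$, and $\pF_1,\dots,\pF_m$ generic forms of degree $\ell+1$. For all $d$ outside a countable set, $R_m/\cI\cong H$ and $r=|\chi(V)|$. The minimal Picard-Fuchs operator in $\cI$ with respect to each $s_a$ has order $|\chi(V)|$.
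\end{theorem}

Both proofs are in the {\it Supplemental Material}. The condition $m\ge2$ is needed, since $\Ann_E$ forces $r\le1$ when $m=1$.

\section{Algorithm}

The theorems have two consequences for the procedure of~\cite{source}.

\noindent
{\bf Annihilators.}
Under the hypotheses of Theorem~\ref{thm:graphs} or~\ref{thm:generic}, the rank of $\cI_p$ is at least $|\chi(V)|$ for every $p$. Equality holds exactly when $\cI_p=\cI$. Raising $p$ until the rank reaches $|\chi(V)|$ therefore terminates, and certifies that no generator is missing. Our proof gives no bound on the final $p$ in advance.

\noindent
{\bf Standard monomials.}
In case (F1), the derivative in $m_i^2$ multiplies the integrand by $-\alpha_i$. By Lemma~\ref{lem:dots}, a basis of the $\cD$-module can then be chosen among monomials in the mass derivatives alone. Its Pfaffian system is the full Gauss-Manin system on $H$, subsectors included.

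\section{Applications}

The first two examples have free kinematics. The last three do not.

\subsection{a) One-loop $n$-point integrals}

Take generic momenta at all vertices, $n_0$ massless edges, and independent masses on the others. This is case (F2).

\noindent
$\bullet$ Symanzik polynomials: $\pU=\sum_i\alpha_i$, and $\pF$ is a generic quadratic form with $n_0$ vanishing diagonal entries.

\noindent
$\bullet$ Euler characteristic: on a coordinate face $\PP^k$ with $k\ge1$, the quadric is smooth and transverse to $\pU=0$. This is an open condition, and it holds for $\sum_{i<j}\alpha_i\alpha_j$. So $X$ meets the face in $\CC^k$ minus a complex $(k-1)$-sphere, with $\chi=(-1)^k$. A vertex lies in $X$ exactly when its edge is massive.

\noindent
$\bullet$ $\cD$-module rank: inclusion-exclusion over the faces gives $r=2^n-1-n_0$.

\subsection{b) Banana integrals with independent masses}

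\noindent
$\bullet$ $\cD$-module rank: here $|\chi(V)|=2^n-1$~\cite{BBKP}. By Theorem~\ref{thm:graphs}, this is the rank of the full annihilating ideal of $\pi$.

\noindent
$\bullet$ Generators of $\cI$: the operators of~\cite{Flieger} annihilate $\pi$ and generate an ideal of the same rank~\cite{banana}. They therefore generate $\cI$ in $R_m$ for every $d\notin\QQ$.

\subsection{c) One-loop massless 4-point integral}

\noindent
$\bullet$ Symanzik polynomials for on-shell legs: $\pU=\sum_i\alpha_i$ and $\pF=s\,\alpha_1\alpha_3+t\,\alpha_2\alpha_4$.

\noindent
$\bullet$ Critical points: $(1{:}0{:}1{:}0)$, $(0{:}1{:}0{:}1)$ and $(t{:}s{:}t{:}s)$. The values of $\alpha_1\alpha_3/\pF$ there are $1/s$, $0$ and $t/[s(s+t)]$.

\noindent
$\bullet$ Picard-Fuchs operator: by Proposition~\ref{prop:lower}, its order in $s$ is at least three for generic $d$. The third-order operator of~\cite{source} is thus minimal in $\cI$.

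\subsection{d) Three-loop equal-mass banana integral}

\noindent
$\bullet$ Symanzik polynomials: with $a=\sum_{i=1}^4\alpha_i^{-1}$ and $b=\sum_{i=1}^4\alpha_i$, and the signs of~\cite{source},
\[
\pU=\alpha_1\alpha_2\alpha_3\alpha_4\,a\,,\qquad
\pF=\alpha_1\alpha_2\alpha_3\alpha_4\,(s-m^2ab)\,.
\]

\noindent
$\bullet$ Euler characteristic: put $t=s/m^2$. Then $V$ is the disjoint union of $\{a=0\}$ and $\{ab=t\}$. In the coordinates $1/\alpha_i$, the first part is a plane minus four general lines, with $\chi=1$.

On the second part, normalize $b=1$ and project to $y=\alpha_4\in\CC^*$. Let $a',b'$ be the sums over the first three variables. The fiber is $\{a'=t-1/y,\ b'=1-y\}$. Put $\tau=(t-1/y)(1-y)$. For $\tau\ne0$ the fiber is the plane cubic $a'b'=\tau$ minus its six points on the coordinate lines. This cubic is smooth, except for a node at $\tau=9$ and a triangle at $\tau=1$. The fibers have $\chi=-6$, $-5$ and $-3$ respectively. For $\tau=0$ exactly one of $a',b'$ vanishes, and the fiber is a projective line minus five points, with $\chi=-3$. For generic $t$, each of the values $0,1,9$ is taken at two points $y$. Hence
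\[
\chi(V)=1+(-6)(-6)+2\,(-5-3-3)=15\,.
\]

\noindent
$\bullet$ $\cD$-module rank: the GD operators found in~\cite{source} generate an ideal of rank $4$. So $r\le4$, and~\eqref{eq:conj} fails.

This integral is listed in~\cite{source} as evidence for the conjecture. The number $4$, however, counts master integrals after permutations of the edges have been used, and $\chi(V)$ does not see these symmetries~\cite{sym}. In general, a permutation that fixes $\pU$ and $\pF$ commutes with $R_m$ and fixes $[1]$. So $R_m/\cI$ lies in the invariant part of $H$.

\subsection{e) Two-loop massless 2-point integral}

The five-edge massless kite has a single scale, so $r\le1$, whereas $|\chi(V)|=3$~\cite{BBKP}. Two of its vertices are internal. The condition on massless edges in (F2) therefore cannot be dropped.

\section{Conclusion}

Griffiths-Dwork operators with vanishing surface terms give a presentation of the $\cD$-module generated by the integrand of any Feynman graph. For free kinematics and $d\notin\QQ$, and for generic polynomials with generic $d$, this module is the whole relative twisted cohomology group, and its rank is the Euler characteristic. This proves the conjecture of~\cite{source} with explicit hypotheses, and strengthens the equality of dimensions to an isomorphism.

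Three questions remain open. We have no effective bound on the level $p$. With massless lines, we have identified $\cI$ with the annihilator of the cohomology class, but not with that of the integral over $\Gamma$. For kinematics that are not free, Theorem~\ref{thm:complete} and Proposition~\ref{prop:lower} bound $r$ from both sides, but we have no topological formula for it.

\section*{Supplemental Material}

We use the standard formalism of holonomic $\cD$-modules and perverse sheaves~\cite{HTT}. Let $Y=\CC^n\setminus\{\pU=0\}$, and let $\iota$ be the inclusion of $Y\cap(\CC^*)^n$ in $Y$. Let $D_n$ be the polynomial Weyl algebra in $\alpha$. Recall that $\cD_Y/\sum_i\cD_Y\theta_i=\iota_!\cO$.

\section*{Schwinger representation}

\begin{proof}[Proof of Lemma~\ref{lem:schwinger}]
For $q\in\cS$ homogeneous of degree $k\in\ZZ$, put
\[
\sigma(q)=\frac{\Gamma(\eta+k)}{\Gamma(\eta)}\,\frac{q}{W^k}\in\cP\,.
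\]
The constant is finite and non-zero because $\eta\notin\ZZ$. Using $u=\pU^{-d/2}W^{-\eta}$, one checks on homogeneous elements that $\sigma\Delta_i=\delta_i\sigma$ and that $\sigma$ is $R_m$-linear.

The operator $\Delta=\sum_i\Delta_i$ sends such a $q$ to $(k+\eta-W)q$. It is injective, as the top-degree term shows, and $\sigma\Delta=0$. Modulo $\Delta\cS$ every element is equivalent to a homogeneous one, and $\sigma$ is injective in each degree. Also $\sigma$ is onto, since any $g\in\cP$ has $W^kg\in\cS$ for large $k$. Hence
\[
0\longrightarrow\cS\xrightarrow{\ \Delta\ }\cS\xrightarrow{\ \sigma\ }\cP\longrightarrow0
\]
is exact. The Koszul complex of $\Delta_1,\dots,\Delta_n$ is isomorphic to that of $\Delta_1,\dots,\Delta_{n-1},\Delta$. The latter is the cone of $\Delta$ on the Koszul complex of $\Delta_1,\dots,\Delta_{n-1}$, up to a shift. The lemma follows.
\end{proof}

\section*{Generators of $H$}

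\begin{proof}[Proof of Lemma~\ref{lem:dots}]
Fix a very general $s$. Let $j:Y\to\CC^n$ be the inclusion, and put
\[
\cN=\cD_Y\Big/\sum_i\cD_Y(\theta_i-\theta_i\log\phi)=\iota_!\cO\otimes\cO\phi\,.
\]
We first show that the canonical map $j_!\cN\to j_+\cN$ is an isomorphism.

By resolution of singularities there is a projective morphism $\rho:Z\to\CC^n$ with $Z$ smooth and the following properties. It is an isomorphism over $Y$. The preimage of $\{\alpha_1\cdots\alpha_n\pU=0\}$ has simple normal crossings. The function $W$ extends to a morphism $Z\to\PP^1$. Since $\rho_!=\rho_+$, it suffices to treat the inclusion $\tilde\jmath:Y\to Z$, and this can be done \'etale locally.

Choose coordinates in which $\pU$ is a unit times $y_1^{N_1}\cdots y_h^{N_h}$, with all $N_i\ge1$. Either $W$ is regular, or $1/W$ is a unit times a non-constant monomial in $y_1,\dots,y_h$. In the second case we absorb the unit into a coordinate. Tensoring with a non-singular connection commutes with $\tilde\jmath_!$ and $\tilde\jmath_+$, so we may discard units and a regular $W$. Then $\cN$ is the external product of a module in $y_{h+1},\dots,y_n$ with
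\[
\CC[y_1^{\pm1},\dots,y_h^{\pm1}]\,\psi\,,\qquad\psi=y^c\exp(-y^{-k})\,,
\]
where $k_i\ge0$ and $c_i=-N_id/2\notin\ZZ$.

Every element $y^J\psi$ generates this last module over the Weyl algebra. Indeed, if $k_i=0$, then $\partial_{y_i}$ lowers $J_i$ by one, with non-zero coefficient $c_i+J_i$. If $k_i>0$, then
\[
(y_i\partial_{y_i}-c_i-J_i)\,y^J\psi=k_i\,y^{J-k}\psi\,.
\]
Together with multiplication by the $y_i$, these operations reach all monomials.

In a quotient supported on $y_1\cdots y_h=0$, some $y^J\psi$ maps to zero. Hence every such quotient is zero, and $\tilde\jmath_!\to\tilde\jmath_+$ is onto. The same argument applies to $\psi^{-1}$, and gives injectivity by duality. This proves $j_!\cN\cong j_+\cN$.

By adjunction, $j_!\cN$ has no non-zero quotient supported on $\pU=0$. The quotient of $j_+\cN$ by the submodule generated by $1$ is supported there, so it vanishes. In other words,
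\[
D_n[1/\pU]=D_n+\sum_iD_n[1/\pU]\,(\theta_i-\theta_i\log\phi)\,.
\]
Reduce this equality modulo the right ideal $\sum_i\partial_iD_n[1/\pU]$. The left side becomes $\CC[\alpha,1/\pU]$, and $D_n$ becomes $\CC[\alpha]$. For a function $q$, the operator $q\,(\theta_i-\theta_i\log\phi)$ becomes $-\Delta_iq$. This is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:massless}]
The parameter of each massive edge is one of the $w_a$, which settles case (F1). In case (F2), $K[w]$ is generated by these parameters and the entries of $M$.

Let $i$ be a massless edge and $\xi=\alpha_i^2\partial_i$. Then $\xi L=-b_ib_i^T$, and $b_i$ is supported on $\cE$. Therefore
\[
\xi M=Mb_ib_i^TM\,,\qquad\xi\log\pU=\alpha_i-b_i^TMb_i\,.
\]
In particular $\xi$ preserves $K[w]$. For $g\in K[w]$ and a monomial $\alpha^J$ in the massless parameters,
\begin{align*}
\Delta_i(\alpha_i\alpha^Jg)={}&\bigl(J_i+2-\tfrac d2\bigr)\,\alpha_i\alpha^Jg\\
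&+\alpha^J\bigl(\xi g+\tfrac d2\,g\,b_i^TMb_i-g\,\xi W\bigr)\,.
\end{align*}
The first coefficient is non-zero, and the last bracket lies in $K[w]$. Induction on the degree in the massless parameters completes the proof.
\end{proof}

\section*{Vanishing of lower cohomology}

We use the following non-resonance theorem~\cite{arr}. Give the hyperplanes of an arrangement in $\PP^k$ complex weights with sum zero. Suppose that for every non-empty intersection of hyperplanes, the total weight of the hyperplanes containing it is not an integer. Then the cohomology of the complement, with values in the corresponding rank-one local system, is concentrated in degree $k$. By duality the same holds with compact supports.

\begin{proof}[Proof of Lemma~\ref{lem:vanish}]
{\it Step 1: a direct image.} Consider $w=(w_1,\dots,w_m):Y\to\CC^m$ and the regular holonomic module
\[
\cN_0=\cD_Y\Big/\sum_i\cD_Y\bigl(\theta_i+\tfrac d2\,\theta_i\log\pU\bigr)\,.
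\]
The $n$ operators commute and their symbols form a regular sequence. So their Koszul complex is a free resolution of $\cN_0$. The transfer module of $w$ is $\cO(Y)[\partial_{w_1},\dots,\partial_{w_m}]$. After renaming $\partial_{w_a}$ as $s_a$, the $i$-th operator acts on it from the right as $-\Delta_i$.

Thus $w_+\cN_0$ is the Koszul complex of the $\Delta_i$ on $\CC[\alpha,1/\pU][s]$, placed in degrees $-n,\dots,0$. Since $K$ is flat over $\CC[s]$, it suffices to show that $w_+\cN_0$ has no cohomology in negative degrees.

Under the Riemann-Hilbert correspondence, $w_+\cN_0$ becomes $Rw_*\iota_!\cL^\vee[n]$, where $\cL$ is the local system on $Y$ spanned by $\pU^{-d/2}$. By Verdier duality, we must show that $C=Rw_!R\iota_*\cL[n]$ satisfies
\begin{equation}\label{eq:support}
\dim{\rm supp}\,\mathcal H^j(C)\le-j\quad\text{for all }j\,.
\end{equation}

{\it Step 2: the fibers.} Let $Y_S\subset Y$ be the stratum where $\alpha_i=0$ exactly for $i\in S$. We claim that on a $k$-dimensional fiber of $w|_{Y_S}$, the compactly supported cohomology of $\cL$ is concentrated in degree $k$.

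In case (F1) the fibers are points. In case (F2), $Y_S$ is empty unless $S$ has no cycle. The massless edges of $G/S$ still end at external vertices, so we may pass to $G/S$ and assume $S=\emptyset$. On a fiber, the massive parameters and $M$ are fixed. Use the coordinates $x_i=1/\alpha_i$ for the massless edges. Choose a point $x^0$ of the fiber, with matrices $L_0$ and $M_0$. Then $L=L_0+T$, where
\[
T=\sum_i(x_i-x_i^0)\,b_ib_i^T
\]
is supported on the $\cE\times\cE$ block. It follows that
\begin{gather*}
\det L=\det L_0\,\det(1+M_0T)\,,\\
(1+M_0T)\,M=M_0\,,
\end{gather*}
the second identity holding when $L$ is invertible.

If $M=M_0$, then $M_0TM_0=0$. Conversely, suppose $M_0TM_0=0$. Then $(M_0T)^2=0$, so $\det L=\det L_0\ne0$ and $M=(1-M_0T)M_0=M_0$. The fiber is therefore the complement of the hyperplanes $x_i=0$ in the affine space
\[
A=\{x:\ M_0TM_0=0\}\,.
\]
On it $\det L$ is constant, so $\cL$ is spanned by $\prod_ix_i^{d/2}$.

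For $k=0$ there is nothing more to prove. For $k\ge1$, add the hyperplane at infinity of $A$. An intersection that meets $A$ has total weight $d/2$ times a positive integer. An intersection at infinity has total weight $-d/2$ times the number of $x_i$ whose linear part does not vanish on it. This number is positive, because the $x_i$ embed $A$. As $d\notin\QQ$, the non-resonance theorem gives the claim.

{\it Step 3: counting dimensions.} On $Y_S$, the cohomology sheaves of $R\iota_*\cL$ are sums of copies of $\cL$, in degrees $0\le e\le|S|$. So $C$ is a successive extension of the complexes $R(w|_{Y_S})_!\cL[n-e]$. By Step 2, such a complex has cohomology in degree $j=k-n+e$ only over points with $k$-dimensional fiber. These points form a set of dimension at most
\[
n-|S|-k\le n-e-k=-j\,.
\]
This proves~\eqref{eq:support}.
\end{proof}

\section*{Independence of master integrals}

\begin{proof}[Proof of Lemma~\ref{lem:period}]
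Write $z_i=m_i^2$, $s=(z,s')$ and $W=z\cdot\alpha+W_0(\alpha,s')$. Put $\phi_0=\pU^{-d/2}e^{-W_0}$, and let $\Theta$ be the indicator function of $\RR_+^n$.

We recall the usual continuation by Hepp sectors~\cite{Speer}. After ordering the parameters, put $\alpha_i=t_it_{i+1}\cdots t_n$ with $t_1,\dots,t_{n-1}\in[0,1]$. Then $\pU$ is a monomial in $t$ times a positive polynomial in $t_1,\dots,t_{n-1}$. Likewise $W_0$ is $t_n$ times a smooth function of $t_1,\dots,t_{n-1}$. Hence $\Theta\phi_0$ continues from ${\rm Re}\,d<0$ to a distribution $\phi_+$ on $\RR^n$, holomorphic in $d$ away from a discrete subset of $\QQ$. It is supported on the closed orthant and grows at most exponentially.

For a polynomial $q$ and large ${\rm Re}\,z_i$, the integral $\langle q\rangle$ is the value of $\phi_+$ on $q\,e^{-z\cdot\alpha}$. Powers of $1/\pU$ are absorbed by shifting $d$. For ${\rm Re}\,d\ll0$, integration by parts has no boundary terms, so $\langle\Delta_iq\rangle=0$. This identity persists under continuation.

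Conversely, let $\langle q\rangle=0$. By Lemma~\ref{lem:dots}, and after clearing denominators in $s$, we may assume that $q$ is a polynomial in $\alpha$ and $s$. Fix a very general $s'$, and write $q=\sum_Jz^Jq_J(\alpha)$. Define
\[
\hat q=\sum_J\partial_\alpha^J\circ q_J\ \in D_n\,.
\]
Then $\langle q\rangle$ is the Laplace transform of $\hat q\,\phi_+$. The Laplace transform is injective, so $\hat q\,\phi_+=0$.

On the open set $\{\pU>0\}\subset\RR^n$, the function $\phi_0$ is smooth and non-zero, and $\phi_+=\Theta\phi_0$. For large $N$, the operator $Q=\pU^N\phi_0^{-1}\hat q\,\phi_0$ lies in $D_n$. The distribution $Q\Theta$ is supported on the closed orthant, where $\pU\ge0$, and it vanishes where $\pU>0$. So it is supported on $\pU=0$. It has finite order, so a power of $\pU$ kills it. After increasing $N$, we have $Q\Theta=0$.

The annihilator of $\Theta$ in $D_n$ is $\sum_iD_n\theta_i$. Indeed, for $n=1$ the quotient $D_1/D_1\theta$ is spanned by $\alpha^j$ and $\partial^{j+1}$ with $j\ge0$, and these send $\Theta$ to linearly independent distributions. The general case is a tensor product. Conjugating back by $\phi_0$, we find
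\[
\hat q=\sum_iP_i\,(\theta_i-\theta_i\log\phi_0)\,,\qquad P_i\in D_n[1/\pU]\,.
\]
Take formal adjoints and apply both sides to $e^{-z\cdot\alpha}$. The result is
\[
q=-\sum_i\Delta_i\bigl(e^{z\cdot\alpha}P_i^*e^{-z\cdot\alpha}\bigr)\,.
\]
The terms in brackets lie in $\CC[\alpha,1/\pU][z]$. Since $s'$ is very general, $q\in\sum_i\Delta_i\cS$.
\end{proof}

\section*{Critical points and generic polynomials}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Treat $\hbar=2/d$ as an indeterminate, and work over an algebraic closure of $K$. Put $g_i=\theta_i\log f$. Then
\begin{gather*}
\hbar\,\delta_i=g_i+O(\hbar)\,,\\
(\hbar\,\partial_{s_a})^k\bullet1=(\ell\,\pF_a/\pF)^k+O(\hbar)\,.
\end{gather*}
Suppose there is a relation
\[
\sum_{k<N}c_k(\hbar)\,(\hbar\,\partial_{s_a})^k\bullet1=\sum_{i<n}\hbar\,\delta_iq_i\,.
\]
We may take the $c_k$ polynomial in $\hbar$ and not all zero at $\hbar=0$.

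Let $x$ be an isolated critical point, with local ring $\cO_x$. Expand the $q_i$ as Laurent series in $\hbar$ over $\cO_x$. Suppose the most singular terms are $\hbar^{-e}a_i$ with $e>0$. Then $\sum_ia_ig_i=0$. Since $x$ is isolated, $g_1,\dots,g_{n-1}$ is a regular sequence in $\cO_x$. Hence $a_i=\sum_jt_{ij}g_j$ with $t_{ij}=-t_{ji}$. Subtracting $\hbar^{-e}\sum_j\hbar\,\delta_jt_{ij}$ from $q_i$ preserves the relation and lowers $e$.

We may thus assume that the $q_i$ have no pole in $\hbar$. Setting $\hbar=0$ shows that $\sum_kc_k(0)(\ell\,\pF_a/\pF)^k$ vanishes at $x$. A non-zero polynomial of degree less than $N$ then has $N$ roots, which is impossible.

It remains to specialize $\hbar$. Restrict the $q_i$ to have denominator $(\pU\pF)^j$. The absence of a relation is then a condition on the ranks of two finite matrices over $K[\hbar]$. These ranks take their generic values for all but finitely many $\hbar\in\CC$. The union of the exceptions over all $j$ is countable.
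\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $d\notin\QQ$. By Bertini's theorem, $B\cup\{\pU\pF=0\}$ has simple normal crossings for generic $s$. In particular the $\theta_i\pU$ vanish together only at $\alpha=0$. So~\eqref{eq:unit} holds, and Theorem~\ref{thm:complete} applies.

For $S\subsetneq\{1,\dots,n\}$, let $X_S$ be the part of $X$ in the face $\{\alpha_i=0,\ i\in S\}\cong\PP^k$, where $k=n-1-|S|$. It is affine, and the monodromy around each component of its normal crossing boundary is non-trivial. Its twisted cohomology is therefore concentrated in degree $k$~\cite{EV}. The resolution of the relative complex by the complexes of the faces places all these groups in total degree $k+|S|=n-1$. With~\eqref{eq:euler} this gives
\begin{equation}\label{eq:faces}
\dim H=\sum_S|\chi(X_S)|=|\chi(V)|\,.
\end{equation}

Now take $s=(1,0,\dots,0)$, so that $\pF=\pF_1$. On the face $\PP^k$, the form ${\rm d}\log f$ is a section of the sheaf of one-forms with logarithmic poles on $\pU\pF=0$. Its residues are non-zero, so it has no zeros on that divisor. Its number of zeros, when finite and counted with multiplicity, is the top Chern number of that sheaf. This number is $(-1)^k\chi(X_S)$.

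The first jet of $\pF_1$ at any point can be varied freely. So the pairs $(\alpha,\pF_1)$ for which $\alpha$ is such a zero form a smooth variety, of the same dimension as the space of forms $\pF_1$. Those with $\alpha$ on a smaller face form a variety of lower dimension. By generic smoothness, for generic $\pF_1$ the zeros are simple and avoid the smaller faces.

A point is critical exactly when it is such a zero on the smallest face containing it. By~\eqref{eq:faces} there are $\dim H$ critical points, all isolated. For generic $\pF_2$, the function $\pF_2/\pF_1$ separates them. These properties are open, so they hold for generic $s$.

By Proposition~\ref{prop:lower}, the classes $\partial_{s_2}^k\bullet[1]$ with $k<\dim H$ form a basis of $H$, for $d$ outside a countable set. By symmetry the same holds for every $s_a$. Together with Theorem~\ref{thm:complete}, this proves all the claims.
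\end{proof}

\end{document}
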